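\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{A short proof that mapping class groups\\ contain no FP-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brendle and Hamidi-Tehrani proved that the nonlinear groups of Formanek and
Procesi, known as \emph{FP-groups}, cannot be embedded in any mapping class
group. We give a short proof. To a pair of pure mapping classes we attach a
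non-negative integer which is invariant under conjugation, vanishes exactly
when the two classes commute, and is superadditive on commuting subgroups. The
theorem follows by evaluating this integer on the two sides of the defining
relation of an FP-group.

\medskip\noindent
\textbf{AMS Classification}\quad 57K20, 20F65\\
\textbf{Keywords}\quad Mapping class group, linearity, FP-group, centralizer
\end{abstract}

\section{Introduction}

Let $\M_{g,b,n}$ be the mapping class group of the connected orientable surface
of genus $g$ with $b$ boundary components, fixed pointwise, and $n$ marked
points. Some of these groups are known to be linear. Bigelow \cite{Bi} and
Krammer \cite{Kr} settled the case of braid groups, and Bigelow and Budney
\cite{BB} and Korkmaz \cite{Ko} that of $\M_{2,0,0}$. In genus at least $3$ the
problem is open; see \cite{Br} for recent work.

For automorphism groups of free groups the answer is known. Formanek and Procesi
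\cite{FP} proved that $\Aut(F_n)$ has no faithful linear representation when
$n\ge 3$, and Avni and Gelander \cite{AG} have recently given an elementary
proof. The original argument starts from a pair of automorphisms generating a
\emph{poison subgroup}, and uses it to produce a nonlinear subgroup called an
\emph{FP-group}. By definition, an FP-group is a quotient of
\[
\HH(G)=\langle\, G\times G,\ t \mid t(x,x)t^{-1}=(1,x),\ x\in G\,\rangle,
\]
for some group $G$, in which the image of $G\times\{1\}$ is not
nilpotent-by-abelian-by-finite. Brendle and Hamidi-Tehrani \cite{BH}, who
introduced this terminology, showed that the argument cannot be carried over to
mapping class groups. They proved the following two theorems, of which the
second is the main one.

\begin{thmA}[\cite{BH}]
The group $\M_{g,0,1}$ has no poison subgroup.
\end{thmA}

\begin{thmB}[\cite{BH}]
For all $g$, $b$ and $n$, no subgroup of $\M_{g,b,n}$ is an FP-group.
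\end{thmB}

We give a short proof of both, by way of the following statement.

\begin{thmC}
For every group $G$ and every homomorphism $\rho\colon\HH(G)\to\M_{g,b,n}$, the
group $\rho(G\times\{1\})$ is abelian-by-finite.
\end{thmC}

Theorem C can also be deduced from Theorem B and the Tits alternative, so what
is new here is the proof. The centralizer of a pure mapping class $f$ is the
intersection of finitely many subgroups, which come from the reducing curves and
the pseudo-Anosov pieces of $f$. We let $m(f,h)$ be the number of these
subgroups that do not contain $h$. If $\phi_1,\phi_2$ commute with
$\alpha_1,\alpha_2$, it turns out that
\[
m(\phi_1\alpha_1,\phi_2\alpha_2)\ \ge\ m(\phi_1,\phi_2)+m(\alpha_1,\alpha_2).
\]
In an image of $\HH(G)$, the element $t$ conjugates the pair on the left to
$(\alpha_1,\alpha_2)$. This forces $m(\phi_1,\phi_2)=0$, which says that $\phi_1$
and $\phi_2$ commute.

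The only earlier proof of Theorem B that we know is the one in
\cite[Section 5]{BH}, and we take two ideas from it: working in the level $3$
subgroup, and comparing a conjugacy invariant of pairs on the two sides of the
relation. The invariant used there is the intersection number of reduction
systems \cite[Lemmas 5.9 and 5.10]{BH}. Its vanishing does not imply
commutativity, so the pseudo-Anosov pieces need separate treatment. This is done
by arguments that iterate $t$ to produce infinitely many disjoint subsurfaces
\cite[Lemmas 5.13 and 5.14]{BH}, followed by a case analysis. The invariant $m$
treats curves and pseudo-Anosov pieces alike, and all of these further steps
disappear. So does the preliminary reduction to $G=F_2$ by the Tits alternative.
From Nielsen--Thurston theory we need only three standard facts,
Theorems~\ref{pure}--\ref{cent} below, which the original proof also relies on.

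In Section 2 we recall the construction of Formanek and Procesi and reduce
Theorems A and B to Theorem C. In Section 3 we describe centralizers of pure
mapping classes. In Section 4 we define $m$ and prove Theorem C. The proof of
Theorem C does not use Section 2.

\section{Poison subgroups and FP-groups}

Formanek and Procesi \cite{FP} showed that every linear representation of
$\HH(G)$ sends $G\times\{1\}$ to a nilpotent-by-abelian-by-finite group. This is
why FP-groups are not linear, although we will not need that fact.

Theorem C implies Theorem B at once. An embedding of an FP-group in $\M_{g,b,n}$
would give a homomorphism $\rho\colon\HH(G)\to\M_{g,b,n}$ for which
$\rho(G\times\{1\})$ is not nilpotent-by-abelian-by-finite, and in particular not
abelian-by-finite.

We turn to Theorem A. The group $\M_{g,0,1}$ acts on the fundamental group $\pi$
of the closed surface of genus $g$, based at the marked point. A subgroup
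$\langle\phi_1,\phi_2\rangle$ is a \emph{poison subgroup} if there are
$x_1,x_2,x_3\in\pi$ with $\langle x_1,x_2,x_3\rangle\cong F_3$ such that
\[
\phi_i(x_j)=x_j,\qquad \phi_i(x_3)=x_3x_i,\qquad i,j=1,2.
\]
The next lemma is the construction of \cite{FP}; compare \cite[Lemma 2.3]{BH}.
It shows that Theorem C implies Theorem A.

\begin{lemma}
If $\M_{g,0,1}$ has a poison subgroup, then some homomorphism
$\HH(F_2)\to\M_{g,0,1}$ is injective on $F_2\times\{1\}$.
\end{lemma}

\begin{proof}
Since $\pi$ is not abelian, $g\ge2$. Point-pushing therefore embeds $\pi$ as a
normal subgroup of $\M_{g,0,1}$, in such a way that $\phi x\phi^{-1}=\phi(x)$
\cite[Section 4.2]{FM}. Thus $\phi_i$ commutes with $x_j$ for $i,j=1,2$, and the
relation $\phi_ix_3\phi_i^{-1}=x_3x_i$ can be rewritten as
$x_3(x_i\phi_i)x_3^{-1}=\phi_i$. If $y_1,y_2$ is a basis of $F_2$, the required
homomorphism is given by $(y_i,1)\mapsto x_i$, $(1,y_i)\mapsto\phi_i$ and
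$t\mapsto x_3$.
\end{proof}

\section{Centralizers of pure mapping classes}

In this section $S$ is a connected orientable surface of finite type with
$\chi(S)<0$. It may have punctures but has no boundary. We write $\M(S)$ for its
mapping class group and put
\[
\Gamma=\ker\bigl(\M(S)\to\Aut(H_1(S;\Z/3\Z))\bigr),
\]
a normal subgroup of finite index. Curves are simple, closed, essential and
non-peripheral, and curves and subsurfaces are considered up to isotopy. A
\emph{multicurve} $C$ is a finite, possibly empty, set of disjoint curves. Its
\emph{pieces} are the components of $S\setminus C$, regarded as punctured
surfaces. For a piece $R$, let $\Gamma_R$ be the stabilizer of $R$ in $\Gamma$,
and let $f\mapsto f_R$ be the restriction homomorphism $\Gamma_R\to\M(R)$.

\begin{theorem}[Ivanov {\cite[Chapter 1 and Section 7.5]{I}}]\label{pure}
An element of $\Gamma$ that preserves a multicurve fixes each of its curves,
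with orientation, and each of its pieces. For every piece $R$, the image of
$\Gamma_R$ in $\M(R)$ is torsion-free.
\end{theorem}

Following \cite{BLM}, we call a multicurve \emph{adequate} for $f\in\Gamma$ if
$f$ preserves it and, for each of its pieces $R$, the class $f_R$ is the identity
or pseudo-Anosov.

\begin{theorem}[Birman, Lubotzky and McCarthy \cite{BLM}; see also
{\cite[Chapter 7]{I}}]\label{crs}
Each $f\in\Gamma$ has an adequate multicurve $\sigma(f)$ which is contained in
every other one. No curve fixed by $f$ intersects a curve of $\sigma(f)$.
\end{theorem}

The first property determines $\sigma(f)$, so $\sigma(ufu^{-1})=u(\sigma(f))$ for
all $u\in\M(S)$. A \emph{pseudo-Anosov piece of $f$} is a piece $R$ of
$\sigma(f)$ for which $f_R$ is pseudo-Anosov. We will use the following
observation.
\begin{itemize}
\item[$(*)$] If $f$ preserves a multicurve $C\supseteq\sigma(f)$, then $C$ is
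adequate for $f$, and the pieces of $C$ on which $f$ is not the identity are
exactly the pseudo-Anosov pieces of $f$.
\end{itemize}
Indeed, $f$ fixes each curve of $C$, while a pseudo-Anosov class fixes no curve.
So the curves of $C\setminus\sigma(f)$ lie in pieces of $\sigma(f)$ on which $f$
is the identity.

\begin{theorem}[McCarthy \cite{Mc}; see also {\cite[Lemma 8.13]{I}}]\label{cent}
A pseudo-Anosov element of $\M(R)$ generates a subgroup of finite index in its
centralizer.
\end{theorem}

\begin{corollary}\label{cyclic}
Let $f\in\Gamma_R$ with $f_R$ pseudo-Anosov, and take centralizers in the image
of $\Gamma_R$. Then the centralizer $Z$ of $f_R$ is cyclic, and every nontrivial
element of $Z$ is pseudo-Anosov with centralizer $Z$.
\end{corollary}

\begin{proof}
The group $Z$ is torsion-free and virtually cyclic, hence cyclic. A nontrivial
$z\in Z$ shares a nonzero power with $f_R$, so it is pseudo-Anosov, and its
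centralizer $Z'$ is also cyclic. Both $Z$ and $Z'$ are abelian and contain $z$
and $f_R$, so each contains the other.
\end{proof}

\begin{definition}
For $f\in\Gamma$, let $\K(f)$ be the finite set consisting of the following
subgroups of $\Gamma$:
\begin{align*}
K_c&=\{h\in\Gamma\mid h(c)=c\}
   &&\text{for each } c\in\sigma(f),\\
K_R(f)&=\{h\in\Gamma_R\mid h_Rf_R=f_Rh_R\}
   &&\text{for each pseudo-Anosov piece $R$ of $f$.}
\end{align*}
\end{definition}

Part (2) of the next lemma is a form of the well-known criterion for pure mapping
classes to commute; see, for example, \cite[Fact 6.1]{BM}. The portion of (3)
that concerns curves corresponds to \cite[Lemma 5.9]{BH}. We prove everything we
use.

\begin{lemma}\label{K}
Let $f,h\in\Gamma$.
\begin{enumerate}
\item[\rm(1)] $\K(ufu^{-1})=\{uKu^{-1}\mid K\in\K(f)\}$ for all $u\in\M(S)$.
\item[\rm(2)] $h$ commutes with $f$ if and only if $h$ lies in every member of
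$\K(f)$.
\item[\rm(3)] If $h$ commutes with $f$, then $\K(fh)\subseteq\K(f)\cup\K(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\Gamma$ is normal and $\sigma$ is equivariant.

(2) If $h$ commutes with $f$, then it preserves $\sigma(f)$. By
Theorem~\ref{pure} it fixes each curve and each piece $R$ of $\sigma(f)$, and
$h_R$ commutes with $f_R$. So $h$ lies in every member of $\K(f)$.

Conversely, suppose that $h$ lies in every member of $\K(f)$. By
Theorem~\ref{pure}, we can represent $f$ and $h$ by homeomorphisms that preserve
each piece of $\sigma(f)$ and are the identity on disjoint annuli about its
curves. Removing the open annuli turns each piece $R$ into a surface with
boundary $\bar R$. Our homeomorphisms define classes $\bar f,\bar h$ in the group
$\M(\bar R)$ of mapping classes fixing the boundary pointwise, and it suffices to
show that these commute for each $R$. The kernel of $\M(\bar R)\to\M(R)$ is
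generated by boundary twists \cite[Proposition 3.19]{FM}, so it is central. The
image $\langle f_R,h_R\rangle$ of $\langle\bar f,\bar h\rangle$ is cyclic: either
$f_R$ is the identity, or $h\in K_R(f)$ and Corollary~\ref{cyclic} applies. A
central extension of a cyclic group is abelian, so $\bar f$ and $\bar h$ commute.

(3) By (2), each of $f$ and $h$ fixes every curve of $C=\sigma(f)\cup\sigma(h)$.
Hence $C$ is a multicurve by Theorem~\ref{crs}, and it is adequate for both $f$
and $h$ by $(*)$. Let $R$ be a piece of $C$ on which $fh$ is not the identity.
Then one of $f,h$, say $f$, is not the identity on $R$, so $R$ is a pseudo-Anosov
piece of $f$. Since $(fh)_R$ commutes with $f_R$, Corollary~\ref{cyclic} shows
that $(fh)_R$ is pseudo-Anosov and has the same centralizer as $f_R$.

It follows that $C$ is adequate for $fh$, and so $\sigma(fh)\subseteq C$. Thus
each $K_c$ in $\K(fh)$ belongs to $\K(f)\cup\K(h)$. By $(*)$, each pseudo-Anosov
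piece $R$ of $fh$ is one of the pieces just considered, so $K_R(fh)$ belongs to
$\K(f)\cup\K(h)$ as well.
\end{proof}

\section{Mapping class groups contain no FP-groups}

We keep the notation of Section 3.

\begin{definition}
For $f,h\in\Gamma$, let $m(f,h)$ be the number of subgroups $K\in\K(f)$ with
$h\notin K$.
\end{definition}

By Lemma~\ref{K}(1), $m(ufu^{-1},uhu^{-1})=m(f,h)$ for all $u\in\M(S)$. By
Lemma~\ref{K}(2), $m(f,h)=0$ if and only if $f$ and $h$ commute.

\begin{prop}\label{count}
Let $\phi_1,\phi_2,\alpha_1,\alpha_2\in\Gamma$, and suppose that each $\phi_i$
commutes with each $\alpha_j$. Then
\[
m(\phi_1\alpha_1,\phi_2\alpha_2)\ \ge\ m(\phi_1,\phi_2)+m(\alpha_1,\alpha_2).
\]
\end{prop}

\begin{proof}
Let $K$ be counted by $m(\phi_1,\phi_2)$, so that $K\in\K(\phi_1)$ and
$\phi_2\notin K$. We apply Lemma~\ref{K}(2) twice. Since $\alpha_2$ commutes with
$\phi_1$, we have $\alpha_2\in K$, and therefore $\phi_2\alpha_2\notin K$. Since
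$\phi_2$ commutes with $\alpha_1^{-1}$ but does not lie in $K$, we have
$K\notin\K(\alpha_1^{-1})$. Now Lemma~\ref{K}(3), applied to
$\phi_1=(\phi_1\alpha_1)\alpha_1^{-1}$, gives $K\in\K(\phi_1\alpha_1)$. So $K$ is
counted by $m(\phi_1\alpha_1,\phi_2\alpha_2)$.

By symmetry, the same is true of every subgroup counted by
$m(\alpha_1,\alpha_2)$. No subgroup is of both kinds, because those of the first
kind contain $\alpha_2$ and those of the second do not.
\end{proof}

\begin{proof}[Proof of Theorem C]
We first arrange that the surface is as in Section 3. The disc, the annulus and
the spheres with at most two marked points have abelian mapping class groups, so
for them there is nothing to prove. For the torus we use
$\M_{1,0,0}\cong\M_{1,0,1}$. In all other cases, glue a one-holed torus to each
boundary component and treat the marked points as punctures. This gives a surface
$S$ without boundary, with $\chi(S)<0$, such that $\M_{g,b,n}$ embeds in $\M(S)$
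\cite[Theorem 3.18]{FM}. So we may assume that $\rho$ takes values in $\M(S)$.

The subgroup $G_0=\{x\in G\mid\rho(1,x)\in\Gamma\}$ is normal and of finite index
in $G$. Take $x_1,x_2\in G_0$, and put
\[
\phi_i=\rho(x_i,1),\qquad \alpha_i=\rho(1,x_i),\qquad u=\rho(t).
\]
Each $\phi_i$ commutes with each $\alpha_j$, and
$u(\phi_i\alpha_i)u^{-1}=\alpha_i$. Since $\alpha_i\in\Gamma$ and $\Gamma$ is
normal, this relation shows that $\phi_i\in\Gamma$. By conjugation invariance and
Proposition~\ref{count},
\[
m(\alpha_1,\alpha_2)=m(\phi_1\alpha_1,\phi_2\alpha_2)
\ \ge\ m(\phi_1,\phi_2)+m(\alpha_1,\alpha_2).
\]
Hence $m(\phi_1,\phi_2)=0$, and $\phi_1$ commutes with $\phi_2$. Thus
$\rho(G_0\times\{1\})$ is an abelian normal subgroup of finite index in
$\rho(G\times\{1\})$. This proves Theorem C, and with it Theorems A and B.
\end{proof}

\end{document}
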